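\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}^\infty_c}

\begin{document}

\title[Intermediate resolvent growth]{Stable trapping and intermediate resolvent growth for metrics on $\IR^n$}
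\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For smooth metrics on $\IR^n$ which are Euclidean outside a compact set, we show that there is no gap between almost bounded and superpolynomial growth of the cutoff resolvent, in contrast with the case of warped products. For $n\geq 3$, we construct a metric with an open set of stable closed geodesics whose resolvent grows only linearly with the frequency $\lambda$. For $n\geq 4$, we realize every regular growth rate between $\lambda^3$ and $e^{\lambda^\beta}$, $\beta<1$. In both cases waves escape along a secondary flow, obtained by averaging a lower order term over periodic trajectories.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the possible high frequency growth rates of the resolvent of the Laplacian in the presence of trapped geodesics. We say that a smooth Riemannian metric $g$ on $\IR^n$ is \emph{admissible} if $g-dx^2$ has compact support. Given an open ball $B$ centered at the origin and containing this support, we set, for $\lambda>0$,
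$$R_g(\lambda):=\left(-\Delta_g-(\lambda+i0)^2\right)^{-1},\qquad N_g(\lambda):=\left\|\mathbf{1}_BR_g(\lambda)\mathbf{1}_B\right\|_{L^2\rightarrow L^2}.$$
Our results hold for every such ball. The trapped set $K_g\subset S^*\IR^n$ is the compact set of unit covectors whose geodesic stays bounded in both time directions. If it is empty, then $N_g(\lambda)=\cO(\lambda^{-1})$. In general, one has $N_g(\lambda)\leq e^{C\lambda}$ for $\lambda\geq 1$ by a theorem of Burq~\cite{Bu98}.

The examples between these two bounds for which the growth is understood fall into two families, see the survey~\cite{Wu12}. Unstable trapping, even when it is very degenerate, leads to
\begin{equation}\label{e:alt1}\forall\epsilon>0,\quad N_g(\lambda)=\cO(\lambda^\epsilon),\end{equation}
while stable trapping produces quasimodes and leads to
\begin{equation}\label{e:alt2}\forall m>0,\quad \limsup_{\lambda\rightarrow+\infty}\lambda^{-m}N_g(\lambda)=+\infty.\end{equation}
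Christianson proved that nothing else can happen on asymptotically Euclidean warped products, under a Gevrey type assumption and when the trapped set has finitely many components~\cite[Th.~1]{Ch13}. This leaves two questions open for general metrics. Does one of~\eqref{e:alt1} and~\eqref{e:alt2} always hold? Does a large and stable trapped set always force~\eqref{e:alt2}? Our first result gives a negative answer to both.

\begin{theo}\label{t:open} Let $n\geq 3$. There exists an admissible metric $g$ on $\IR^n$ such that $K_g$ contains a nonempty invariant open subset of $S^*\IR^n$ on which the geodesic flow is periodic, and such that
$$0<\limsup_{\lambda\rightarrow+\infty}\frac{N_g(\lambda)}{\lambda}<+\infty.$$
\end{theo}

\begin{rema} This trapped set has positive Liouville measure, and the closed geodesics of the open set are stable in the sense of Lyapunov. Lemma~\ref{l:sojourn} shows that no metric with such an open set satisfies $N_g(\lambda)=o(\lambda)$. The rate is thus the smallest possible one.
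\end{rema}

To express this in terms of waves, we introduce the maximal sojourn time at frequency $\lambda$,
$$T_g(\lambda):=\sup\left\{\int_\IR\big\|e^{it\sqrt{-\Delta_g}}u_0\big\|_{L^2(B)}^2dt:\ \|u_0\|_{L^2}=1,\ u_0=\mathbf{1}_{[\lambda,2\lambda]}(\sqrt{-\Delta_g})u_0\right\}.$$

\begin{coro}\label{c:open} For the metric of Theorem~\ref{t:open}, there exist $c,C>0$ such that
$$c\lambda^2\leq T_g(\lambda)\leq C\lambda^2\quad\text{for all }\lambda\geq C,$$
and such that $-\Delta_g$ has no resonance in $\{\re\zeta\geq C,\ \im\zeta\geq -c(\re\zeta)^{-2}\}$.
\end{coro}

In other words, high frequency integrated local energy decay holds with the loss of exactly one derivative, although an open set of rays never leaves $B$. Our second result shows that, one dimension higher, the growth can be prescribed.

\begin{theo}\label{t:prescribed} Let $n\geq 4$ and let $M:[1,+\infty)\rightarrow[1,+\infty)$. Suppose that $\lambda^{-3}M(\lambda)$ is nondecreasing and that, for some $C_0>0$ and $0<\beta<1$,
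\begin{equation}\label{e:hyp-M}M(\lambda+1)\leq C_0M(\lambda)\quad\text{and}\quad M(\lambda)\leq C_0e^{\lambda^\beta}.\end{equation}
Then there exists an admissible metric $g$ on $\IR^n$ such that
$$0<\limsup_{\lambda\rightarrow+\infty}\frac{N_g(\lambda)}{M(\lambda)}<+\infty.$$
\end{theo}

\begin{rema} Only large values of $\lambda$ matter. One can thus take $M(\lambda)=\lambda^m$ for any real number $m\geq 3$, or $\lambda^{\log\lambda}$, or $e^{\lambda^\beta}$ for any $0<\beta<1$.
\end{rema}

We are not aware of an earlier admissible metric for which both~\eqref{e:alt1} and~\eqref{e:alt2} were shown to fail, nor of one with a polynomial bound at all large frequencies and a trapped set of positive measure.

\subsection{Earlier and related results}

\begin{itemize}
\item \textbf{Hyperbolic trapping.} Any trapping costs at least a factor $\log\lambda$ compared with the nontrapping bound~\cite{BBR10}. This is the exact loss for thin hyperbolic sets~\cite{NZ09} and for normally hyperbolic ones~\cite{WZ11}.
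\item \textbf{Degenerate trapping.} On warped products, Christianson and Wunsch obtained the sharp rates $\lambda^{-2/(m+1)}$ for integers $m\geq 2$~\cite{CW13}, and Christianson and Metcalfe the rates $\lambda^{-4/(2m+3)}$ for integers $m\geq 1$~\cite{CM14}. Infinitely degenerate unstable trapping is treated in~\cite{Ch13}. All these examples satisfy~\eqref{e:alt1}.
\item \textbf{Stable trapping.} Wells and nondegenerate elliptic orbits carry very accurate quasimodes, and these produce resonances which approach the real axis faster than any power~\cite{Ra71, TZ98, St99}. Sets of periodic trajectories of positive measure were used in~\cite{PZ99} to obtain many resonances near the real axis. Whatever the trapping, a polynomial bound holds outside a set of frequencies of small measure~\cite{LSW21}. No frequency is excluded in our upper bounds.
\item \textbf{Obstacles.} Polynomial upper bounds for rays trapped between parallel walls were proved in~\cite{CSGS20}. For nonsmooth obstacles, arbitrarily fast growth along a sequence of frequencies is reported in~\cite{Wav26}.
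\item \textbf{Periodic flows.} Weinstein showed that, when the geodesic flow is periodic, a potential acts on the spectrum through its average along geodesics~\cite{We77}. Zelditch computed the similar term that is created by a Zoll metric itself~\cite{Ze96}. Maci\`a and Rivi\`ere proved that semiclassical measures of eigenfunctions and of accurate quasimodes are invariant by the Hamiltonian flow of this average, which acts on the time scale $\lambda^2$~\cite{MR16}. Rivi\`ere deduced from this second invariance polynomial improvements of Sogge's $L^p$ bounds on $\IS^2$, away from the geodesics that are fixed by the secondary flow~\cite{Ri20}.
\end{itemize}

\subsection{Strategy of proof}

We borrow the mechanism of~\cite{MR16, Ri20}. One commutes the equation with a first integral of the periodic flow. The leading terms cancel, and what remains says that mass is transported \emph{across} closed geodesics by the flow of the averaged lower order term. On a compact Zoll manifold this flow always has fixed points, which is why the result of~\cite{Ri20} is local. In scattering theory we are free to keep only a small piece of the periodic geometry, in which the secondary flow has no recurrence at all. Waves are then pushed out of the trapped set.

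The difficulty is to insert this piece in $\IR^n$ without creating a barrier around it, or other trapping further away. We use a general extension procedure (Section~\ref{s:extension}) which makes the radial vector field a Morawetz multiplier~\cite{MRS77}. We then arrange that the classical drift around the periodic region and the secondary drift inside it increase the same function $G$. The gain in the commutator is only of relative size $\lambda^{-2}$, so errors away from the trapped set must be smaller than that. This is the purpose of Section~\ref{s:flux}. Theorem~\ref{t:open} is proved in Section~\ref{s:open}, with the Jacobi metric of the harmonic oscillator as periodic geometry.

In Section~\ref{s:prescribed}, the periodic motion is the cyclotron motion of a Landau Hamiltonian, obtained by separating two angular variables. The speed of the secondary drift is proportional to $(l-\alpha k)^2$, where $(k,l)\in\IZ^2$ are the angular frequencies and $\alpha$ is a parameter of the metric. The continued fraction of $\alpha$ then dictates the growth of the resolvent. This use of small divisors is in the spirit of~\cite{GW72}. Radially monotone metrics on $\IR^4$ which trap a torus also appear in~\cite{BR12}, for a different purpose.

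\section{Reduction to estimates near the trapped set}\label{s:flux}

In this section, $g$ is any admissible metric. The arguments are variants of known ones~\cite{Bu02, DV12, Ka66, Vo14}, and we include them because the exact powers of $\lambda$ matter. We write $\|u\|_\Omega$ for the norm in $L^2(\Omega,d\upsilon_g)$, and we fix concentric balls $B\Subset B_1\Subset B_2$. We denote by $\Op_h$ the Weyl quantization~\cite[Ch.~4]{Zw12}, and by $R_0$ the Euclidean resolvent. Recall that, for $\chi\in\Cc$ and $j=0,1$,
\begin{equation}\label{e:free}\|\chi R_0(\zeta)\chi\|_{L^2\rightarrow H^j}\leq C|\zeta|^{j-1},\qquad \re\zeta\geq 1,\quad|\im\zeta|\leq 2.\end{equation}
Recall also that, for compactly supported $f$, $R_g(\lambda)f$ is the unique outgoing solution of $(-\Delta_g-\lambda^2)u=f$~\cite[Ch.~3 and~4]{DZ19}.

\begin{lemm}\label{l:flux} Let $\chi\in\Cc(\IR^n\setminus\overline{B_1},\IR)$. For $\lambda\geq 1$, $f\in L^2(B)$ and $u=R_g(\lambda)f$, one has
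$$\|\chi\nabla u\|^2+\lambda^2\|\chi u\|^2\leq C\lambda\|f\|\|u\|_B+\cO(\lambda^{-\infty})\|u\|_{B_1\setminus B}^2.$$
\end{lemm}

\begin{proof} Let $\chi_0\in\Cc(B_1)$ be equal to $1$ near $\overline B$. Then $(1-\chi_0)u=R_0(\lambda)w$, where $w:=[\Delta,\chi_0]u$ satisfies $\|w\|\leq C\lambda\|u\|_{B_1\setminus B}$ by interior elliptic regularity. The operator $E:=(R_0(\lambda)-R_0(\lambda)^*)/2i$ is nonnegative on compactly supported functions. The Cauchy--Schwarz inequality and~\eqref{e:free} give
$$\|\chi Ew\|^2\leq C\lambda^{-1}\langle Ew,w\rangle=C\lambda^{-1}\im\langle u,f\rangle.$$
Here we used that $\langle Ew,w\rangle$ and $\im\langle u,f\rangle$ are both equal, by Green's formula, to the flux $\im\int\bar u\,\partial_ru$ through a large sphere.

Away from the diagonal, the kernel of $R_0(\lambda)$ is $e^{i\lambda|x-y|}$ times an amplitude all of whose derivatives are $\cO(\lambda^{(n-3)/2})$. For $y,y'\in B_1$, the phase $|x-y|+|x-y'|$ has a positive radial derivative on $\supp\chi$. Integrating by parts in $x$, we get
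$$\langle\chi R_0(\lambda)w,\chi R_0(\lambda)^*w\rangle=\cO(\lambda^{-\infty})\|w\|^2.$$
Hence $\|\chi u\|^2=\|\chi R_0(\lambda)w\|^2\leq 4\|\chi Ew\|^2+\cO(\lambda^{-\infty})\|w\|^2$, which is the bound on $\chi u$. The bound on the gradient follows from elliptic regularity, using a larger cutoff.
\end{proof}

\begin{lemm}\label{l:contradiction} Suppose that $\limsup\lambda^{-1}N_g(\lambda)=+\infty$. Then, along a sequence $h\rightarrow 0^+$, there exist functions $u=u_h$, bounded in $L^2_{\rm loc}$, such that
\begin{enumerate}
\item $\|(-h^2\Delta_g-1)u\|=o(h^3)$;
\item $\|Qu\|=o(h)$ for every compactly supported semiclassical pseudodifferential operator $Q$ whose wavefront set is a compact subset of $T^*\IR^n\setminus K_g$;
\item $(u_h)$ has a semiclassical measure $\mu$, which is a probability measure on $K_g$ invariant by the geodesic flow.
\end{enumerate}
\end{lemm}

\begin{proof} By assumption, we can find $h=\lambda^{-1}\rightarrow 0^+$ and $f\in L^2(B)$ such that $u=R_g(\lambda)f$ satisfies $\|u\|_{B_2}=1$ and $\|f\|=o(h)$. This gives (1). By Lemma~\ref{l:flux}, $u=o(h)$ in $L^2_{\rm loc}(\IR^n\setminus\overline{B_1})$. Every point of $S^*\IR^n\setminus K_g$ is carried to this region by the geodesic flow, in one of the two time directions. The elliptic estimate and the propagation estimate~\cite[Th.~E.33 and~E.47]{DZ19} thus yield, for some $\chi\in\Cc(\IR^n\setminus\overline{B_1})$,
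$$\|Qu\|\leq C\|\chi u\|+Ch^{-1}\|(-h^2\Delta_g-1)u\|+\cO(h^\infty)=o(h).$$
After extracting a subsequence, (3) follows from (1), (2) and $\|u\|_{B_2}=1$ by the usual properties of semiclassical measures~\cite[Ch.~5]{Zw12}.
\end{proof}

The next two lemmas will provide the lower bound in Theorem~\ref{t:open}, as well as Corollary~\ref{c:open}.

\begin{lemm}\label{l:sojourn} One has $T_g(\lambda)\leq 4\sup_{\lambda\leq\tau\leq2\lambda}\tau N_g(\tau)$. If the geodesic flow is periodic on a nonempty invariant open subset of $S^*\IR^n$, then $T_g(\lambda)\geq c\lambda^2$ for all large $\lambda$.
\end{lemm}

\begin{proof} Let $u_0$ be as in the definition of $T_g(\lambda)$. The spectral measure of $\sqrt{-\Delta_g}$ has density $\frac{2\tau}{\pi}\im R_g(\tau)$. As in~\cite{Ka66}, it follows that $\mathbf{1}_Be^{it\sqrt{-\Delta_g}}u_0=\int_\lambda^{2\lambda}e^{it\tau}F(\tau)d\tau$ with $\int\|F\|^2d\tau\leq\frac2\pi\sup_{\lambda\leq\tau\leq2\lambda}\tau N_g(\tau)$. By Plancherel's formula,
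\begin{equation}\label{e:plancherel}\int_\IR\|e^{it\sqrt{-\Delta_g}}u_0\|_B^2dt=2\pi\int\|F\|^2d\tau\geq 2\lambda\cdot2\pi\int\|F\|^2\frac{d\tau}{2\tau}=2\lambda\int_\IR\|e^{it\Delta_g}u_0\|_B^2dt.\end{equation}
The first equality proves the first claim.

For the second one, averaging a bump function gives a real symbol $b\in\Cc(\{1<|\xi|_g<2\})$ which Poisson commutes with $|\xi|_g^2$ and which equals $1$ at some point. Its support is trapped, so it lies over $B$. Set $h=\lambda^{-1}$. After conjugation by $(\det g)^{1/4}$, the Weyl symbol of $-h^2\Delta_g$ is $|\xi|_g^2$ plus $h^2$ times a function of $x$. The Weyl expansion of a commutator has no term of order $h^2$. Therefore $[h^2\Delta_g,\Op_h(b)]=\cO(h^3)$, that is $[\Delta_g,\Op_h(b)]=\cO(h)$. Take for $u_0$ a coherent state at a point where $b=1$, smoothly truncated to the spectral interval $[\lambda,2\lambda]$ and normalized. For small $h$, we get
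$$\langle\Op_h(b)e^{it\Delta_g}u_0,e^{it\Delta_g}u_0\rangle\geq 1/2\quad\text{for }|t|\leq c\lambda.$$
Thus $\|e^{it\Delta_g}u_0\|_B$ is bounded from below for these times, and we conclude with~\eqref{e:plancherel}.
\end{proof}

\begin{lemm}\label{l:resonance} If $\zeta=\lambda-i\nu$ is a resonance with $\lambda\geq 2$ and $0\leq\nu\leq 1$, then $\nu\geq c(1+\lambda N_g(\lambda))^{-1}$.
\end{lemm}

\begin{proof} Let $\chi_1,\chi_2\in\Cc(B)$, with $\chi_1=1$ near $\supp(g-dx^2)$ and $\chi_2=1$ near $\supp\chi_1$. A resonant state is a nonzero solution of $(-\Delta_g-\zeta^2)v=0$ such that $(1-\chi_1)v=R_0(\zeta)w$, where $w=[\Delta,\chi_1]v$. We may suppose that $\|v\|_B=1$, so that $\|w\|\leq C\lambda$. By~\eqref{e:free} and Cauchy's formula, $r:=(R_0(\lambda)-R_0(\zeta))w$ satisfies $\lambda\|r\|_B+\|\nabla r\|_B\leq C\nu\lambda$. The function $u:=v+(1-\chi_2)r$ is outgoing at frequency $\lambda$, and
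$$(-\Delta_g-\lambda^2)u=(\zeta^2-\lambda^2)\chi_2v+[\Delta,\chi_2]r=\cO_{L^2(B)}(\nu\lambda).$$
Hence $1\leq\|u\|_B+C\|r\|_B\leq C\nu(\lambda N_g(\lambda)+1)$.
\end{proof}

\section{Reduction to a local construction via radial monotonicity}\label{s:extension}

We write $x=e^s\omega$ with $\omega\in\IS^{n-1}$, and we set $Y:=\partial_s=x\cdot\partial_x$. Let $y_1=0,y_2,\ldots,y_d$ be smooth functions from $\IS^{n-1}$ to $[-1,1]$, and let $0\leq\delta\leq 1$. We define
$$\ell_j:=s+y_j(\omega),\qquad Z_\delta:=\{|\ell_j|\leq\delta\ \text{for all }j\}.$$
The set $Z_\delta$ is compact in $\IR^n\setminus\{0\}$. Let $\phi$ be a smooth odd function such that $\phi'(t)>0$ for $\delta<|t|<4$, and $\phi'(t)=0$ otherwise. We set
$$\Phi:=\sum_j\phi(\ell_j),\qquad a:=Y\Phi=\sum_j\phi'(\ell_j)\geq 0.$$
Both functions vanish on $Z_\delta$ and are locally constant for $|s|\geq 5$. In particular, they are smooth on $\IR^n$.

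\begin{lemm}\label{l:extension} Let $g_1$ be a metric defined near $Z_\delta$ and such that $\cL_Yg_1\geq -Ca\,g_1$ there. Then there exist $A>0$ and a metric $g$ on $\IR^n$, equal to a constant multiple of $dx^2$ near infinity, such that
\begin{equation}\label{e:monotone}g=e^{A\Phi}g_1\ \text{near }Z_\delta,\qquad \cL_Yg\geq a\,g\ \text{on }\IR^n,\qquad\cL_Yg>0\ \text{on }\IR^n\setminus Z_\delta.\end{equation}
If $g_1$ and the $y_j$ are invariant by a compact group of rotations, then $g$ can be chosen invariant.
\end{lemm}

\begin{proof} Using an (invariant) cutoff, extend $g_1$ from a smaller neighborhood of $Z_\delta$ to a metric on $\IR^n$ which is Euclidean for $|s|\geq 2$. In that region, $\cL_Yg_1=2g_1$. For $|s|\leq 2$ one has $|\ell_j|\leq 3$, so that $a>0$ on $\{|s|\leq2\}\setminus Z_\delta$. By compactness, $\cL_Yg_1\geq -C'a\,g_1$ on $\IR^n$ for some $C'>0$. Take $A=C'+1$ and $g=e^{A\Phi}g_1$. Then $\cL_Yg=Aa\,g+e^{A\Phi}\cL_Yg_1$, which gives~\eqref{e:monotone}.
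\end{proof}

A dilation of the coordinates turns $g$ into an admissible metric, and it preserves $Y$, the rotations and the family of balls centered at $0$. We may thus apply Section~\ref{s:flux} to $g$ while keeping the coordinates $(s,\omega)$.

\section{Linear growth using the averaged flow}\label{s:open}

We now prove Theorem~\ref{t:open} and Corollary~\ref{c:open}. Our convention for Poisson brackets is $\{p,b\}=H_pb=\partial_\xi p\cdot\partial_qb-\partial_qp\cdot\partial_\xi b$.

\subsection{The periodic model}

For a conformally flat metric $g=c(q)dq^2$, a direct computation gives, with $w=c^{(n-2)/4}$,
\begin{equation}\label{e:conformal}cw\,(-h^2\Delta_g-1)u=(-h^2\Delta-c+h^2V)(wu),\qquad V:=\frac{\Delta w}{w}.\end{equation}
On the unit ball $\{|q|<1\}$ of an auxiliary copy of $\IR^n$, we take
$$c_0:=1-|q|^2,\qquad g_1:=c_0\,dq^2,\qquad p_0:=|\xi|^2-c_0=|\xi|^2+|q|^2-1.$$
The unit cosphere bundle of $g_1$ is given by $p_0=0$. Up to parametrization, the geodesics are the trajectories of the harmonic oscillator $H_{p_0}$, whose flow is $\pi$-periodic. Those which are nondegenerate ellipses stay in the open ball, and their length is $\oint\xi\cdot dq=\pi$. The potential in~\eqref{e:conformal} is
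$$V_0=\frac{(n-2)(n-6)}{4c_0^2}-\frac{3(n-2)^2}{4c_0}.$$
As in~\cite{Ri20}, we denote by $\cR(b):=\frac1\pi\int_0^\pi b\circ e^{tH_{p_0}}dt$ the average along the periodic flow.

Given $r_1,r_2>0$ with $r_1^2+r_2^2=1$, consider the geodesic
$$\gamma(\theta):=(r_1\cos\theta,r_2\sin\theta,0,\ldots,0)$$
and its lift $\Gamma:=\{(\gamma(\theta),\gamma'(\theta))\}$. Along $\gamma$, one has $c_0=r_1^2\sin^2\theta+r_2^2\cos^2\theta$. The averages of $c_0^{-1}$ and $c_0^{-2}$ are thus $(r_1r_2)^{-1}$ and $\frac12(r_1r_2)^{-3}$, and
$$\cR(V_0)|_\Gamma=W(r_1r_2),\qquad W(t):=\frac{(n-2)(n-6)}{8t^3}-\frac{3(n-2)^2}{4t}.$$
We will use the following quadratic first integral of $H_{p_0}$:
$$G:=q_1q_2+\xi_1\xi_2+q_1\xi_3-q_3\xi_1.$$
Along $\Gamma$, one has
\begin{equation}\label{e:variation}\partial_\xi G=(r_2\cos\theta,-r_1\sin\theta,r_1\cos\theta,0,\ldots,0).\end{equation}
The first two components are the variation of $\gamma$ when $(r_1,r_2)$ moves on the unit circle with velocity $(r_2,-r_1)$. Moreover, $\partial_{q_3}V_0=0$ on $\gamma$. Since $\{V_0,G\}=-\partial_qV_0\cdot\partial_\xi G$, its average on $\Gamma$ is $(r_1^2-r_2^2)W'(r_1r_2)$. For $n\geq 3$, the function $W$ is not constant on $(0,1/2)$. Exchanging $r_1$ and $r_2$ if needed, we can therefore fix them so that
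\begin{equation}\label{e:drift}\cR(\{V_0,G\})>0\quad\text{on }\Gamma.\end{equation}
Geometrically, the secondary flow makes the ellipse precess in its plane, and $G$ increases during this precession.

\subsection{A metric which traps a single geodesic}

The vector~\eqref{e:variation} is nowhere tangent to $\gamma$. Indeed, it leaves the plane of $\gamma$ when $\cos\theta\neq0$, and it is nonzero and orthogonal to $\gamma'$ when $\cos\theta=0$. The flow of $H_G$ maps geodesics to geodesics. Hence the normal part $J$ of~\eqref{e:variation} is a periodic Jacobi field which does not vanish.

As $\gamma$ lies in a coordinate plane, its normal bundle has a periodic parallel orthonormal frame. In the associated Fermi coordinates $(t,y)\in\IR/\pi\IZ\times\IR^{n-1}$, one has $J''+\mathsf R(t)J=0$ with $\mathsf R$ symmetric, and
$$g_1=\left(1-\langle\mathsf Ry,y\rangle+\cO(|y|^3)\right)dt^2+\cO(|y|^2)\,dt\,dy+\left(1+\cO(|y|^2)\right)dy^2.$$
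For $Y_1:=-\langle J',y\rangle\partial_t+(J+y)\cdot\partial_y$, we compute
\begin{align*}
\cL_{Y_1}(dt^2)&=-2\langle J'',y\rangle dt^2-2dt\,\langle J',dy\rangle,\\
\cL_{Y_1}(dy^2)&=2dt\,\langle J',dy\rangle+2dy^2,\\
\cL_{Y_1}(-\langle\mathsf Ry,y\rangle dt^2)&=-2\langle\mathsf RJ,y\rangle dt^2+\cO(|y|^2).
\end{align*}
Thanks to the Jacobi equation, we obtain near $\gamma$
\begin{equation}\label{e:almost-killing}\cL_{Y_1}g_1=(2+\cO(|y|))dy^2+\cO(|y|)\,dt\,dy+\cO(|y|^2)dt^2\geq -C|y|^2g_1.\end{equation}

The orthogonal complement of $J$ in the normal bundle is an orientable bundle over a circle, so it is trivial. Its exponential image gives a hypersurface which contains $\gamma$, is transverse to $Y_1$, and is the product of $\gamma$ with a disc. We identify it with a neighborhood of the great circle $\{\omega_3=\cdots=\omega_n=0\}$ in $\IS^{n-1}$. Extending this map by the flows of $Y_1$ and $Y$, we identify a neighborhood of $\gamma$ with an open subset of $\IR^n$, in such a way that $Y_1=Y$. From now on, $q$ is a chart on this open set.

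We apply Lemma~\ref{l:extension} with $\delta=0$, with $(y_j)=(0,\omega_3,\ldots,\omega_n)$, and with $\phi(t)=t^3$ near $0$. Then $Z_0=\gamma$, and $a=3\sum\ell_j^2$ is comparable near $\gamma$ with the squared distance to $\gamma$. The hypothesis of the lemma is thus~\eqref{e:almost-killing}. Let $g_*$ be the resulting metric. After shrinking the chart, we can write
\begin{equation}\label{e:gstar}g_*=\Big(c_0+\sum_jm_j^3\Big)dq^2,\qquad m_j:=\Big(c_0\frac{e^{A\Phi}-1}{\Phi}\Big)^{1/3}\ell_j.\end{equation}
The functions $m_j$ are smooth and their common zero set is $\gamma$. As $Y=J$ on $\gamma$ and $Y\ell_j=1$, one has
\begin{equation}\label{e:bj}b_j:=\partial_qm_j\cdot\partial_\xi G>0\quad\text{on }\Gamma.\end{equation}

Let $\iota(q,\xi)=(q,-\xi)$. We claim that $K_{g_*}=\Gamma\cup\iota\Gamma$. By~\eqref{e:gstar}, $\gamma$ is a geodesic of $g_*$. Conversely, let $\sigma$ be a bounded geodesic. The function $g_*(Y,\dot\sigma)$ is bounded, and its derivative is $\frac12(\cL_Yg_*)(\dot\sigma,\dot\sigma)\geq0$. It is therefore constant on each of the two limit sets of $\sigma$. By~\eqref{e:monotone}, these sets consist of geodesics contained in $\gamma$. On such a geodesic the function vanishes, because $J$ is normal to $\gamma$. By monotonicity it vanishes all along $\sigma$, and $\sigma$ lies in $\gamma$ by~\eqref{e:monotone} again.

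\subsection{Opening the trapped set}

Fix a cutoff $\chi$ supported in the chart and equal to $1$ near $\gamma$. Fix then a relatively compact open neighborhood $\cU$ of $\Gamma$ in $T^*\IR^n$ which lies over the interior of $\{\chi=1\}$ and satisfies $\overline\cU\cap\iota\overline\cU=\emptyset$. By~\eqref{e:drift} and~\eqref{e:bj}, we may suppose that
\begin{equation}\label{e:signs}\cR(\{V_0,G\})>0\quad\text{and}\quad b_j>0\quad\text{on }\cU.\end{equation}
Let $\psi$ be a smooth even function which vanishes exactly on $[-1,1]$ and equals $1$ outside $[-2,2]$. For $\varepsilon>0$, we set
$$\psi_\varepsilon(t):=\sqrt3\,t\,\psi(t/\varepsilon),\qquad\phi_\varepsilon(t):=\int_0^t\psi_\varepsilon^2,\qquad g_\varepsilon:=g_*+\chi\sum_j\left(\phi_\varepsilon(m_j)-m_j^3\right)dq^2.$$
The $k$-th derivative of $\phi_\varepsilon(t)-t^3$ is $\cO(\varepsilon^{3-k})$, so $g_\varepsilon\rightarrow g_*$ in the $\mathcal C^2$ topology. The sets $K_{g_\varepsilon}$ stay in a fixed compact set, and their limit points as $\varepsilon\to0$ are trapped for $g_*$. We can thus fix $\varepsilon$ so small that the metric $g:=g_\varepsilon$ satisfies
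$$K_g=K^+\cup\iota K^+,\qquad\text{with }K^+\subset\cU\text{ compact and invariant}.$$
We also require that $\Omega:=\{q\in\supp\chi:\ |m_j|\leq\varepsilon\text{ for all }j\}$ lies in the interior of $\{\chi=1\}$.

This is the metric of Theorem~\ref{t:open}. In the chart it has the form $c\,dq^2$, with $c=c_0+\sum_j\phi_\varepsilon(m_j)$ where $\chi=1$. In particular, $c-c_0$ vanishes to infinite order on $\Omega$, which is a neighborhood of $\gamma$. The ellipses contained in the interior of $\Omega$ form an invariant open set of closed geodesics of length $\pi$. Finally, the Hamiltonian $p:=|\xi|^2-c$ satisfies
\begin{equation}\label{e:squares}\{p,G\}=\sum_j\psi_\varepsilon(m_j)^2b_j\geq0\quad\text{on }\cU.\end{equation}

\subsection{The second invariance}

Suppose by contradiction that $\limsup\lambda^{-1}N_g(\lambda)=+\infty$, and let $u$ and $\mu$ be given by Lemma~\ref{l:contradiction}. With the notation of~\eqref{e:conformal}, we set
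$$v:=\chi wu,\qquad P:=-h^2\Delta-c+h^2V,$$
where $c$ and $V$ are extended outside a neighborhood of $\supp\chi$ as real functions in $\Cc(\IR^n)$. In this paragraph, norms are taken in $L^2(dq)$. The functions $v$ and $Pv$ are bounded, and
\begin{equation}\label{e:v}\|Pv\|_{L^2(\{\chi=1\})}=o(h^3),\qquad\|\Op_h(b)v\|=o(h)\ \text{ for }b\in\Cc\left((\cU\cup\iota\cU)\setminus K_g\right).\end{equation}
The semiclassical measure of $v$ is $\tilde\mu=c^{-1}\mu$. It is invariant by the flow of $H_p$.

\begin{prop}\label{p:main} One has $\int_{K^+}\cR(\{V_0,G\})\,d\tilde\mu\leq 0$.
\end{prop}

On a compact Zoll manifold, the analogous integral vanishes, and this is the extra invariance used in~\cite{MR16, Ri20}. Here mass may leave the periodic region, but only in the direction of increasing $G$.

\begin{proof} By invariance, $\int_{K^+}\{p,G\}d\tilde\mu=0$. According to~\eqref{e:signs} and~\eqref{e:squares}, the support of $\tilde\mu|_{K^+}$ lies over $\Omega$. There $V=V_0$ and $H_p=H_{p_0}$. This support is invariant, so $\tilde\mu|_{K^+}$ is invariant by the flow of $H_{p_0}$, and
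\begin{equation}\label{e:average}\int_{K^+}\{V,G\}d\tilde\mu=\int_{K^+}\cR(\{V_0,G\})d\tilde\mu.\end{equation}

Let $\vartheta\in\Cc(\cU,\IR)$ be equal to $1$ near $K^+$, and set $Q:=\Op_h(\vartheta^2G)$. As $Qv=\cO(h^\infty)$ outside $\{\chi=1\}$, the first part of~\eqref{e:v} gives
\begin{equation}\label{e:virial}\frac ih\langle[P,Q]v,v\rangle=\frac ih\left(\langle Qv,Pv\rangle-\langle Pv,Qv\rangle\right)=o(h^2).\end{equation}
On the other hand, the composition formula for the Weyl quantization~\cite[Ch.~4]{Zw12} yields
$$\frac ih[P,Q]=\Op_h\left(\{p,\vartheta^2G\}+h^2\{V,\vartheta^2G\}+h^2\rho_0\right)+\cO_{L^2\rightarrow L^2}(h^3).$$
The only nonzero third derivatives of $p$ are those of $c$. Hence $\rho_0$ is a linear combination of the products $\partial_q^\alpha c\;\partial_\xi^\alpha(\vartheta^2G)$ with $|\alpha|=3$. Since $G$ is quadratic, $\rho_0$ vanishes near $K^+$. Next, by~\eqref{e:squares},
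$$\{p,\vartheta^2G\}=\sum_je_j^2+G\{p,\vartheta^2\},\qquad e_j:=\vartheta\,\psi_\varepsilon(m_j)\sqrt{b_j}\in\Cc(\cU,\IR).$$
The same formula gives $\Op_h(e_j^2)=\Op_h(e_j)^2+h^2\Op_h(\rho_j)+\cO(h^3)$, where $\rho_j$ is a quadratic form in the second derivatives of $e_j$. As $e_j$ vanishes to infinite order over $\Omega$, so does $\rho_j$.

The symbol $G\{p,\vartheta^2\}$ is compactly supported in $\cU\setminus K_g$. Take $b\in\Cc(\cU\setminus K_g,\IR)$ equal to $1$ near its support. The second part of~\eqref{e:v} gives
$$\langle\Op_h(G\{p,\vartheta^2\})v,v\rangle=\langle\Op_h(G\{p,\vartheta^2\})v,\Op_h(b)v\rangle+\cO(h^\infty)=o(h^2).$$
Inserting all this in~\eqref{e:virial}, we find
$$\sum_j\|\Op_h(e_j)v\|^2+h^2\Big\langle\Op_h\Big(\{V,\vartheta^2G\}+\rho_0+\sum_{j\geq1}\rho_j\Big)v,v\Big\rangle=o(h^2).$$
We drop the first sum, divide by $h^2$ and let $h\rightarrow0^+$. All the $\rho_j$ vanish on the support of $\tilde\mu$, so we obtain $\int_{K^+}\{V,G\}d\tilde\mu\leq0$. We conclude with~\eqref{e:average}.
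\end{proof}

\subsection{The conclusion}

Proposition~\ref{p:main} and~\eqref{e:signs} imply that $\tilde\mu(K^+)=0$. The operator $P$ has real coefficients and $\iota K_g=K_g$. Hence $\bar v$ also satisfies~\eqref{e:v}, and its semiclassical measure is $\iota_*\tilde\mu$. The same proof gives $\tilde\mu(\iota K^+)=0$. This contradicts $\mu(K_g)=1$, and we have shown that $N_g(\lambda)=\cO(\lambda)$.

Lemma~\ref{l:sojourn} now gives $c\lambda^2\leq T_g(\lambda)\leq C\lambda^2$ for large $\lambda$, and also $\sup_{\lambda\leq\tau\leq2\lambda}N_g(\tau)\geq c\lambda$. Lemma~\ref{l:resonance} gives the region without resonances. This proves Theorem~\ref{t:open} and Corollary~\ref{c:open}.

\section{Prescribed growth using a Diophantine drift}\label{s:prescribed}

We turn to Theorem~\ref{t:prescribed}. Note that $M$ is nondecreasing and that $M(\lambda)\geq\lambda^3$.

\subsection{Choice of the slope}

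The function $\kappa(\lambda):=(\lambda/M(\lambda))^{1/2}$ is decreasing, and $\lambda\kappa(\lambda)\leq1$. We define an irrational number $\alpha=[0;a_1,a_2,\ldots]$, with convergents $l_m/k_m$, by setting $k_{-1}=0$, $k_0=1$ and
$$a_{m+1}:=\left\lceil\frac1{k_m\kappa(k_m)}\right\rceil,\qquad k_{m+1}=a_{m+1}k_m+k_{m-1}.$$
Then $1\leq k_{m+1}\kappa(k_m)\leq3$. Recall from~\cite{Kh64} that $(2k_{m+1})^{-1}<|l_m-\alpha k_m|<k_{m+1}^{-1}$, and that $|l-\alpha k|\geq|l_m-\alpha k_m|$ whenever $0<k<k_{m+1}$. Therefore
\begin{equation}\label{e:dioph}\frac{\kappa(k_m)}6\leq|l_m-\alpha k_m|\leq\kappa(k_m),\qquad\text{and}\qquad|l-\alpha k|\geq\frac{\kappa(|k|)}6\ \text{ for }(k,l)\in\IZ^2,\ k\neq0.\end{equation}

\subsection{The metric}

We write $\omega=(\varrho_1e^{i\theta_1},\varrho_2e^{i\theta_2},z)$ with $z\in\IR^{n-4}$, and we set $y:=\varrho_1^2-\varrho_2^2$. The variable $z$ is absent when $n=4$. Near the torus $\{s=y=0,\ z=0\}$, the functions $(s,y,z,\theta_1,\theta_2)$ are coordinates, and we define
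$$g_1:=ds^2+dy^2+dz^2+\frac{(d\theta_1+\alpha\,d\theta_2+y\,ds)^2}{1+|z|^2}+\frac{d\theta_2^2}{U},\qquad U(s,z):=\frac{e^{-s}}{1+|z|^2}.$$
The volume density of $g_1$ is $e^{s/2}$, and $\cL_Yg_1=U^{-1}d\theta_2^2\geq0$. The frame dual to the above coframe consists of $\partial_s-y\partial_{\theta_1}$, $\partial_y$, $\partial_z$, $\partial_{\theta_1}$ and
$$X:=\partial_{\theta_2}-\alpha\partial_{\theta_1}.$$
On functions of the form $e^{i(k\theta_1+l\theta_2)}v(s,y,z)$, the operator $e^{s/4}(-\Delta_{g_1})e^{-s/4}$ thus acts as
\begin{equation}\label{e:landau}L=L_k+\eta^2U,\qquad\eta:=l-\alpha k,\end{equation}
where, with $D=-i\partial$,
$$L_k:=(D_s-ky)^2+D_y^2+|D_z|^2+k^2|z|^2+k^2+\frac1{16}.$$
This is a Landau Hamiltonian plus a harmonic oscillator. The bottom of its spectrum on $L^2(\IR^{n-2})$ is $E_k:=k^2+(n-3)|k|+\frac1{16}$.

Fix an integer $N$ such that $\beta_1:=N/(N+2)>\beta$. We apply Lemma~\ref{l:extension} with $(y_j)=(0,y,z_1,\ldots,z_{n-4})$, with $\delta>0$ so small that $Z_\delta$ lies in the chart, and with
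$$\phi'(t)=\exp\left(-(|t|-\delta)^{-N}\right)\quad\text{for }\delta<|t|\leq2\delta.$$
We obtain a metric $g$ which is invariant by the rotations in $\theta_1$ and $\theta_2$. This is the metric of Theorem~\ref{t:prescribed}. It is not Euclidean near any point of $Z_\delta$, so $Z_\delta\subset B$. We fix an invariant open neighborhood $\cV\Subset B$ of $Z_\delta$, contained in $Z_{2\delta}$, near the closure of which $g=e^{A\Phi}g_1$.

\subsection{A Morawetz estimate}

Let $\tilde a\in\Cc(\IR^n)$ be nonnegative, equal to $a$ on $\cV$, and positive on $\overline{B_2}\setminus Z_\delta$. We set
$$\cE(u):=\int\tilde a\left(|\nabla u|_g^2+\lambda^2|u|^2\right)d\upsilon_g.$$

\begin{prop}\label{p:morawetz} For large $\lambda$, for $f\in L^2(B)$ and $u=R_g(\lambda)f$, one has
$$\|Xu\|_\cV^2+\cE(u)\leq C\lambda\|f\|\|u\|_{B_2}+C\|f\|^2+Ce^{-\lambda^{\beta_1}/2}\|u\|_{B_2}^2.$$
\end{prop}

\begin{proof} Let $\tilde Y=\chi Y$, where $\chi\in\Cc(\IR^n,\IR)$ is equal to $1$ near $\overline{B_2}\cup\supp\tilde a$. Integrating by parts with respect to $d\upsilon_g$, we have the two identities
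\begin{align}
\label{e:rellich}\int(\cL_{\tilde Y}g)(\nabla u,\nabla\bar u)&=\frac12\int(\Delta_g\dive_g\tilde Y)|u|^2+\re\int f\left(2\tilde Y\bar u+(\dive_g\tilde Y)\bar u\right),\\
\label{e:lagrange}\lambda^2\int\tilde a|u|^2&=\int\tilde a|\nabla u|_g^2-\frac12\int(\Delta_g\tilde a)|u|^2-\re\int\tilde af\bar u.
\end{align}
By~\eqref{e:monotone}, $\cL_Yg\geq c\,\tilde a\,g$ on $\IR^n$. On $\cV$, we also have
$$(\cL_Yg)(\nabla u,\nabla\bar u)\geq e^{A\Phi}U^{-1}|d\theta_2(\nabla u)|^2=e^{-A\Phi}U|Xu|^2.$$
We bound the terms containing $f$ using $\|\nabla u\|_B\leq C\lambda\|u\|_{B_2}+C\|f\|$. The error terms supported outside $B_2$, which include all those coming from the region $\chi\neq1$, are bounded by Lemma~\ref{l:flux}. Combining~\eqref{e:rellich} and~\eqref{e:lagrange}, we get
\begin{multline}\label{e:before-absorption}\|Xu\|_\cV^2+\cE(u)\leq C\lambda\|f\|\|u\|_{B_2}+C\|f\|^2+C\|u\|_{B_1\setminus B}^2\\+C\int_{B_2}\left(|\Delta_g\dive_gY|+|\Delta_g\tilde a|\right)|u|^2.\end{multline}
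On $B_2\setminus\cV$, the weight $\tilde a$ is bounded from below. The contribution of this region to the last two terms is thus $\cO(\lambda^{-2})\cE(u)$.

On $\cV$, one has $\dive_gY=\frac12+\frac{nA}2a$. The weight in the last integral is then at most
$$C\sum_{j:\,t_j>0}t_j^{-2N-2}e^{-t_j^{-N}},\qquad t_j:=|\ell_j|-\delta.$$
A term with $t_j\geq\lambda^{-1/(N+2)}$ is at most $C\lambda^{2-2/(N+2)}a$. Any other term is at most $Ce^{-t_j^{-N}/2}\leq Ce^{-\lambda^{\beta_1}/2}$. Hence the last two terms of~\eqref{e:before-absorption} are bounded by $o(1)\cE(u)+Ce^{-\lambda^{\beta_1}/2}\|u\|_{B_2}^2$, and the result follows.
\end{proof}

\subsection{The upper bound}

The cutoff resolvent commutes with the rotations in $\theta_1$ and $\theta_2$. It is thus enough to bound $u=R_g(\lambda)f$ when $f$ and $u$ have angular frequencies $(k,l)$, with constants independent of $(k,l)$. We claim that, for large $\lambda$,
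\begin{equation}\label{e:coercive}\|u\|_{B_2}^2\leq C\frac{M(\lambda)}\lambda\left(\|Xu\|_\cV^2+\cE(u)+\|f\|^2\right).\end{equation}
Outside any fixed neighborhood of $Z_\delta$, the squared norm of $u$ is controlled by $\cE(u)$. It remains to estimate $u$ near $Z_\delta$, and we distinguish two cases.

\subsubsection{The drifting modes} Suppose that $(k,l)\neq(0,0)$ and $|k|<\lambda$. Then $|\eta|\geq\kappa(\lambda)/6$. This follows from~\eqref{e:dioph} if $k\neq0$, and from $|\eta|\geq1$ if $k=0$. As $Xu=i\eta u$, we get $\|u\|_\cV^2\leq36\lambda^{-1}M(\lambda)\|Xu\|_\cV^2$, which gives~\eqref{e:coercive}.

\subsubsection{The other modes} Suppose that $|k|\geq\lambda$ or that $(k,l)=(0,0)$. For $v$ supported in a fixed compact set of $\IR^{n-2}$, the operator~\eqref{e:landau} satisfies
\begin{equation}\label{e:other}\lambda\|v\|\leq C\|(L-\lambda^2)v\|.\end{equation}
In the first case, this holds because $L\geq E_k\geq\lambda^2+\lambda$. In the second one, $L=-\Delta+\frac1{16}$ and we use~\eqref{e:free} in dimension $n-2$. On $\cV$, the conformal change $g=e^{A\Phi}g_1$ gives
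$$(-\Delta_{g_1}-\lambda^2)u=e^{A\Phi}f+\lambda^2(e^{A\Phi}-1)u+\cO(|d\Phi||du|).$$
Moreover $|\Phi|+|d\Phi|\leq Ca$ on $\cV$, since $\phi'$ is nondecreasing on $[0,2\delta]$. Let $\chi_1\in\Cc(\cV)$ be invariant and equal to $1$ near $Z_\delta$. As $\tilde a$ is bounded from below on $\supp d\chi_1$, we obtain
$$\|(-\Delta_{g_1}-\lambda^2)\chi_1u\|\leq C\|f\|+C\lambda\,\cE(u)^{1/2}.$$
By~\eqref{e:other}, $\|\chi_1u\|^2\leq C\|f\|^2+C\cE(u)$, which again gives~\eqref{e:coercive}.

\medskip

We now combine~\eqref{e:coercive} with Proposition~\ref{p:morawetz}. Since $\beta_1>\beta$, one has $M(\lambda)e^{-\lambda^{\beta_1}/2}\rightarrow0$, and the exponentially small term can be absorbed. We are left with
$$\|u\|_{B_2}^2\leq CM(\lambda)\left(\|f\|\|u\|_{B_2}+\|f\|^2\right).$$
Hence $N_g(\lambda)\leq CM(\lambda)$ for all large $\lambda$.

\subsection{The lower bound}

Take $(k,l)=(k_m,l_m)$ with $m$ large, and set $\lambda_m^2:=E_k+\eta^2$. We construct a quasimode with error $\cO(\eta^2/k)$ by one step of averaging. It lies essentially in the lowest Landau level, and it is spread along the direction $y$ of the secondary drift. For $b\in\Cc(\IR)$, define
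$$v_b(s,y,z):=c_k\,e^{-k|z|^2/2}\int b(t)\,e^{ikts-k(y-t)^2/2}dt.$$
By Plancherel's formula in $s$, we can choose $c_k$, a constant times a power of $k$, so that $\|v_b\|=\|b\|_{L^2}$ for every $b$. For fixed $t$, the integrand is the ground state of an oscillator in $y$, and its derivative in $y$ is the first excited state. Hence
$$L_kv_b=E_kv_b,\qquad L_kD_yv_b=(E_k+2k)D_yv_b,\qquad\|D_y^jv_b\|=\cO(k^{j/2}).$$
An integration by parts in $t$ gives
\begin{equation}\label{e:guiding}s\,v_b=\frac1kD_yv_b+\frac ikv_{b'}.\end{equation}
The first term is the part of $s$ which oscillates under the cyclotron motion, and the second one is its average. Using~\eqref{e:guiding} twice, we get $\|s^2v_b\|=\cO(k^{-1})$. We also have $\||z|^2v_b\|=\cO(k^{-1})$.

We remove the oscillating part by setting $\tilde v:=v_b+\frac{\eta^2}{2k^2}D_yv_b$. Thanks to~\eqref{e:guiding},
$$(L-\lambda_m^2)\tilde v=\eta^2(U-1+s)v_b-\frac{i\eta^2}kv_{b'}+\frac{\eta^4}{2k^2}(U-1)D_yv_b.$$
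On compact sets, $U-1+s=\cO(s^2+|z|^2)$. Together with~\eqref{e:dioph}, this yields
\begin{equation}\label{e:quasimode}(L-\lambda_m^2)\tilde v=\cO_{L^2_{\rm loc}}(\eta^2/k)=\cO_{L^2_{\rm loc}}(M(k)^{-1}).\end{equation}

It remains to localize $\tilde v$. Since $\beta_1<1$, we can fix $b$ in a Gevrey class, normalized in $L^2$, supported in $[-\delta/8,\delta/8]$, and such that $|\hat b(\tau)|\leq Ce^{-|\tau|^{\beta_1}}$. Let $\chi_2(s,y,z)$ be a cutoff equal to $1$ on $[-\delta/4,\delta/4]^{n-2}$ and supported in $(-\delta/2,\delta/2)^{n-2}$. Its support lies in the interior of $Z_\delta$, where $g=g_1$. At a point of $\supp d\chi_2$, one of the coordinates has modulus at least $\delta/4$. If it is $y$ or some $z_i$, then $v_b$ and its derivatives are $\cO(e^{-ck})$. If it is $s$, we write
$$\int b(t)e^{ikts-k(y-t)^2/2}dt=\frac1{\sqrt{2\pi k}}\int\hat b(\tau)\,e^{i(ks+\tau)y-(ks+\tau)^2/2k}d\tau.$$
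Splitting the integral at $|\tau|=k\delta/8$, we see that $v_b$ and its derivatives are $\cO(e^{-ck^{\beta_1}})$. By~\eqref{e:hyp-M}, this is $o(M(k)^{-1})$. Note also that $\|\chi_2\tilde v\|\rightarrow1$, by the Gaussian decay in $(y,z)$ and the bound on $s^2v_b$.

The function $u:=e^{-s/4}e^{i(k\theta_1+l\theta_2)}\chi_2\tilde v$ is compactly supported in $B$. By~\eqref{e:quasimode} and the above decay, it satisfies
$$\|(-\Delta_g-\lambda_m^2)u\|\leq CM(k)^{-1}\|u\|.$$
As $u=R_g(\lambda_m)(-\Delta_g-\lambda_m^2)u$, we get $N_g(\lambda_m)\geq cM(k)$. Finally $k\leq\lambda_m\leq k+n$, so that $M(\lambda_m)\leq C_0^nM(k)$ by~\eqref{e:hyp-M}. This ends the proof of Theorem~\ref{t:prescribed}.

\section{Final comments}

\subsection{The role of lower order terms}

Theorem~\ref{t:open} cannot be read off the geodesic flow. For the same metric, consider the conformal Laplacian $-\Delta_g+\frac{n-2}{4(n-1)}\operatorname{Scal}_g$. For this operator,~\eqref{e:conformal} holds with $V=0$, so it reduces on $\Omega$ to the exact harmonic oscillator. Take $h=(2k+n)^{-1}$ and project a coherent state centered on $\Gamma$ onto the eigenspace of energy $1$. The result has norm of order $k^{-1/4}$. It is an average of Gaussians centered on $\gamma$, so it is exponentially small away from $\gamma$. The cutoff resolvent of the conformal Laplacian therefore grows exponentially along a sequence. Adding a smooth compactly supported potential can thus change linear growth into exponential growth.

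\subsection{The remaining rates}

Our constructions do not give the powers $\lambda^m$ with $0<m<3$ and $m\neq1$. The threshold $3$ in Theorem~\ref{t:prescribed} comes from Dirichlet's approximation theorem, which prevents $\kappa(k)$ from being much larger than $k^{-1}$. The restriction $\beta<1$ comes from the use of flat functions. We do not know whether the alternative between~\eqref{e:alt1} and~\eqref{e:alt2} can fail for analytic, asymptotically Euclidean metrics.

\subsection{Low dimensions}

The proof of Theorem~\ref{t:prescribed} uses two commuting rotations, and this requires $n\geq4$. The proof of Theorem~\ref{t:open} uses $n\geq3$ twice: the potential $V_0$ vanishes when $n=2$, and the Jacobi field $J$ needs a third direction in order to have no zeros. Both questions of the introduction are left open for admissible metrics on $\IR^2$.

\end{document}
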